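\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\hM}{\widehat M}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[The master field of Chern--Simons theory]{The master field of Chern--Simons theory\\ on the product of a surface and a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wilson loop expectation, master field, 't Hooft limit, Witten--Reshetikhin--Turaev invariants, HOMFLY polynomial}
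\subjclass[2020]{81T13, 57K16, 57K31}

\begin{document}

\begin{abstract}
We determine the large $N$ behaviour of the Wilson loop expectations of $\SU(N)$ Chern--Simons theory at level $k$ on $\Sigma\times S^1$, where $\Sigma$ is a closed oriented surface of genus at least $2$. The results hold for every framed link and are uniform in the 't Hooft coupling $N/(N+k)$.

Each expectation has an asymptotic expansion to all orders, whose leading exponent is at most the largest Euler characteristic of a surface spanning the projection of the link. In the limit, the normalised expectations factorise over the components. A knot with non-contractible projection contributes $0$, and any other knot contributes the lowest coefficient of the HOMFLY polynomial of its lift. The operators attached to primitive closed geodesics converge to independent complex Gaussian variables. The bound and the limit extend to circle bundles.
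\end{abstract}

\maketitle

\section*{Introduction}

This paper constructs the large $N$ limit, or \emph{master field}, of a three-dimensional gauge theory on a closed aspherical manifold, for all Wilson loops and all values of the coupling. The theory is Chern--Simons theory with group $\SU(N)$, and the manifold is the product of a circle with a closed surface $\Sigma$ of genus at least $2$.

\subsection*{From two to three dimensions}
L\'evy \cite{Lev26} has expressed the Wilson loop expectations of Yang--Mills theory on a compact surface as sums over highest weights attached to the faces of a family of curves. At zero area, sums of this kind describe the Atiyah--Bott--Goldman measure on flat connections. They are the limit, as the level $k$ tends to infinity, of the face models that compute the Chern--Simons invariants of links in $\Sigma\times S^1$, see \cite{Wit91} and \cite[Chapter X]{Tur}.

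At finite level, two things change. The Wilson loops are no longer traces of random matrices, but non-commuting operators, which are sensitive to knotting. Moreover, there is a one-parameter family of large $N$ limits, indexed by the \emph{'t Hooft coupling} $t=N/(N+k)$. Flat connections correspond to the endpoint $t=0$.

\subsection*{The large $N$ limit}
The master field of two-dimensional Yang--Mills theory is known on the plane (see \cite{Lev17} and the references there) and on the sphere \cite{DN}. Dahlqvist and Lemoine \cite{DL} treated the torus and conjectured that in higher genus the limit is obtained by lifting loops to the universal cover. At zero area, Magee \cite{Mag1,Mag2} proved that the expected trace of a non-contractible loop has an expansion in $1/N$ and is bounded, and he suggested that its order is governed by the genus of a spanning surface. Dahlqvist \cite{Dah} then proved the conjecture of \cite{DL}, with the help of L\'evy's formula.

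For Chern--Simons theory at $t>0$, an expansion organised by surfaces is predicted by Witten's interpretation of it as a string theory \cite{Wit95}. Partition functions on $\Sigma\times S^1$ and on circle bundles were studied from this point of view in \cite{Dou,AOSV}. Gaiotto, Kannagi and Sanjurjo \cite{GKS} discuss the loop equations that a master field has to satisfy. In $S^3$, these equations can be solved by means of the HOMFLY polynomial. On a manifold with a large fundamental group they have many solutions, and the problem is to prove convergence to a specific one. The rigorous asymptotic results for links in $\Sigma\times S^1$ that we know of \cite{BFK,MN,And,MS} all keep $N$ fixed.

\subsection*{Wilson loop expectations}
We assume only that $N$ and $k$ both tend to infinity. The natural large parameter is then the quantum dimension $d$ of the defining representation, which is comparable to $\min(N,k)$. We prove that the expectation of a link has an expansion in $1/d$, bound its order by an Euler characteristic, and identify the master field (Theorem \ref{thm:main}). We also find the fluctuations (Theorem \ref{thm:clt}).

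Several ingredients have classical ancestors. The use of an inverse Gram matrix to cut a diagram is the principle of the Weingarten calculus \cite{CS}. The bound by an Euler characteristic for Haar integrals over free groups is due to Magee and Puder \cite{MP}. The truncation of a sum over highest weights is taken from \cite{Mag1,Dah}, where it rests on the estimates of Guralnick, Larsen and Manack \cite{GLM} for the Witten zeta function. Gaussian limits for traces of words in Haar unitary matrices go back to \cite{DS,MSS}.

The hardest part of \cite{Mag2,Dah} combines traceless tensors with Dehn's algorithm, and here we proceed differently. We cut $\Sigma\times S^1$ along a separating torus and fill each side so that its fundamental group becomes free. Up to a negligible error, the two sides communicate through a space of bounded dimension spanned by tangles, and the required cancellations follow from a triangle inequality for Euler characteristics.

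\subsection*{Structure of the paper}
Section S contains the definitions and the statements. The proof is divided into seven steps, which form Sections 1 to 7. Section 8 contains the extension to circle bundles and a list of the cases that we do not treat.

\setcounter{section}{18}
\renewcommand*{\thesection}{\Alph{section}}
\section{Statement of the main results}

\subsection{Chern--Simons theory at level $k$}\label{sec:facts}
For integers $N,k\geq2$, we set
\[\kappa=N+k,\quad t=\frac N\kappa,\quad q=e^{i\pi/\kappa},\quad a=e^{i\pi t},\quad x=e^{-i\pi/(N\kappa)},\quad d=\frac{a-a^{-1}}{q-q^{-1}}.\]
We have $\frac2\pi\min(N,k)\leq d\leq\min(N,k)$ and $x=1+O(d^{-2})$. \emph{All asymptotic statements refer to $d\to\infty$ and are uniform in $(N,k)$.} Constants may depend on the manifolds and links, which are fixed. The symbol $O(d^{-\infty})$ means $O(d^{-A})$ for every $A$.

By Chern--Simons theory \cite{Wit89} we mean the Reshetikhin--Turaev theory of the unitary modular category $\SU(N)_k$. We use the following standard facts \cite{RT,Tur,Wen,Bla,BK}.
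\smallskip

(A) \emph{Labels.} The simple objects, or labels, are the families $\lambda=(m_i)_{i\in\Z/N}$ of non-negative integers with sum $k$. The trivial label $\mathbf 1$ has $m_0=k$. The quantum dimension of $\lambda$ is
\begin{equation}\label{eq:dim}
d_\lambda=\prod_{1\leq i<j\leq N}\frac{\sin\frac\pi\kappa(j-i+m_i+\dots+m_{j-1})}{\sin\frac\pi\kappa(j-i)}.
\end{equation}
The defining object $X$ has dimension $d$. The summands of $\lambda\otimes X$ are obtained by moving one unit from some $m_i$ to $m_{i+1}$, and those of $\lambda\otimes\bar X$ by the reverse moves. There is an invertible label $J$ of order $N$, and tensoring with $J$ rotates the indices by one step. The double braiding of $J$ with $X$ is a primitive $N$-th root of unity $\omega$.
\smallskip

(B) \emph{Tangles.} Links and tangles are framed and oriented, and are coloured by $X$ unless we say otherwise. An unknot with zero framing has the value $d$, a positive twist of the framing gives a factor $xa$, and
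\begin{equation}\label{eq:skein}
x^{-1}L_+-xL_-=\frac{a-a^{-1}}d\,L_0
\end{equation}
for a positive crossing, a negative crossing and their oriented smoothing. The algebra $\mathrm{End}(X^{\otimes m})$ is a quotient of the Hecke algebra, and is spanned by the $m!$ positive permutation braids. If $W$ is a word in $X$ and $\bar X$, then $\Hom(\mathbf1,W)=0$ unless the numbers of the two letters are congruent modulo $N$.
\smallskip

(C) \emph{Gluing.} A closed surface with coloured points has a Hilbert space, a $3$-manifold containing a coloured graph defines a vector in the space of its boundary, and gluing corresponds to contraction. This holds up to phases that do not depend on the graph and cancel in all our ratios. The space of a sphere with colours $W$ is $\Hom(\mathbf 1,W)$, and that of a torus is $\bigoplus_\lambda\Hom(\lambda,\lambda\otimes W)$.
\smallskip

The \emph{Wilson loop expectation} of a link $L$ in a closed manifold $M$ with $Z(M)\neq0$ is
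\[\ev L_M=Z(M,L)/Z(M).\]
We fix a closed connected oriented surface $\Sigma$ of genus $g\geq2$, with a hyperbolic metric and universal cover $\Hy$. We write $\ev L$ for $\ev L_{\Sigma\times S^1}$.

\subsection{Spanning surfaces and lifts}
Let $L\subset\Sigma\times S^1$ be a link with $n$ components. Its \emph{degree} $\deg L$ is its algebraic intersection number with $\Sigma\times\{\mathrm{pt}\}$. We call a component \emph{trivial} if its projection to $\Sigma$ is contractible, and we denote by $c(L)$ the number of trivial components.

A \emph{spanning surface} of $L$ is a compact oriented surface without closed components, together with a continuous map to $\Sigma$ whose restriction to the boundary is the projection of $L$. Let $\chi(L)$ be the largest Euler characteristic of a spanning surface, or $-\infty$ if there is none. Only discs contribute positively, so $\chi(L)\leq c(L)$. When it is finite, $\chi(L)$ has the parity of $n$.

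For a link $L\subset S^3$ with $n$ components and writhe $w$, the usual induction on crossings based on \eqref{eq:skein} gives
\begin{equation}\label{eq:S3}
\ev L_{S^3}\in x^w\sum_{j\geq0}d^{\,n-2j}\,\Z[a^{\pm1}],
\end{equation}
with finitely many coefficients, which depend only on $L$. For a knot $K$, we denote the coefficient of $x^wd$ by $P_K(a)$. It is the value at $z=0$ of the framed HOMFLY polynomial of $K$, normalised to be $1$ on the unknot.

A trivial knot $K\subset\Sigma\times S^1$ lifts to a framed knot $\widetilde K\subset\Hy\times S^1$. We identify $\Hy$ with the interior of a disc $\Delta$, and regard $\widetilde K$ as a knot in $\partial(\Delta\times D^2)=S^3$. We define
\[\Phi_t(K)=\begin{cases}P_{\widetilde K}(e^{i\pi t})&\text{if $K$ is trivial,}\\0&\text{otherwise.}\end{cases}\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $L=K_1\cup\dots\cup K_n$ be a link in $\Sigma\times S^1$. If $\deg L\neq0$, then $\ev L=0$ for $N>|\deg L|$. If $\deg L=0$, the following holds as $\min(N,k)\to\infty$.
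\begin{enumerate}[\rm(i)]
\item We have $\ev L=O(d^{\chi(L)})$. If $\chi(L)$ is finite, there are real-analytic functions $f_j:[0,1]\to\mathbb C$ such that, for every integer $A\geq0$,
\[\ev L=\sum_{j=0}^{A-1}f_j(t)\,d^{\chi(L)-j}+O\big(d^{\chi(L)-A}\big).\]
\item The normalised expectation is given by
\begin{equation}\label{eq:main}\tag{$\star$}
d^{-n}\ev L=\prod_{i=1}^n\Phi_t(K_i)+O(d^{-2}).
\end{equation}
\end{enumerate}
\end{theorem}

A link in $\Sigma\times[0,1]$ defines an operator on the Hilbert space of $\Sigma$, and its Wilson loop expectation is the normalised trace $\mathrm{tr}$ of this operator. Let $\eta_1,\dots,\eta_r$ be primitive oriented closed geodesics, pairwise distinct as unoriented curves. Let $W_i$ be the operator of any knot in $\Sigma\times[0,1]$ that projects to $\eta_i$ and has the blackboard framing.

\begin{theorem}\label{thm:clt}
Let $\mathsf g_1,\dots,\mathsf g_r$ be independent standard complex Gaussian variables. For every non-commutative polynomial $Q$,
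\[\lim_{\min(N,k)\to\infty}\mathrm{tr}\,Q(W_1,W_1^*,\dots,W_r,W_r^*)=\mathbf E\big[Q(\mathsf g_1,\bar{\mathsf g}_1,\dots,\mathsf g_r,\bar{\mathsf g}_r)\big].\]
\end{theorem}

We make three comments.
\begin{itemize}
\item The master field depends on the coupling and detects knotting. If $\widetilde K$ is a positive trefoil with zero framing, then $\Phi_t(K)=2a^{-2}-a^{-4}$. At $t=0$, $\Phi_t$ is the indicator function of contractible projections, which is the limit found in \cite{Mag2,Dah} for flat connections.
\item The surface is replaced by its universal cover in the limit, but the circle is not. For two oppositely oriented fibres, the left-hand side of \eqref{eq:main} tends to $1$.
\item No relation between $N$ and $k$ is imposed, so that $t$ may tend to any point of $[0,1]$.
\end{itemize}

\subsection{Structure of the proof}
Step 1 shows that a bound by Euler characteristics passes from a Gram matrix to its inverse. Step 2 applies this to connected sums of copies of $S^1\times S^2$, and identifies the homotopies of a link that do not affect the leading order. Step 3 is a uniform lower bound for quantum dimensions. In Step 4 we cut $\Sigma\times S^1$ along a torus, and use this lower bound to discard all but boundedly many labels. Step 5 replaces these labels by tangles and proves part (i) of Theorem \ref{thm:main}. Step 6 proves part (ii), and Step 7 proves Theorem \ref{thm:clt}.

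\setcounter{section}{0}
\renewcommand*{\thesection}{\arabic{section}}

\section{Step 1 --- Gram matrices and Euler characteristics}

\subsection{Gluing spanning surfaces}
The notions of trivial component, $c$ and $\chi$ make sense for a family of loops in any space $S$. Composition with a map $S\to S'$ can only increase $\chi$. In a $3$-manifold with free fundamental group, these notions will refer to a map to a graph that induces an isomorphism of fundamental groups. We write $\bar\alpha$ for the mirror image of a tangle $\alpha$, with reversed orientation.

\begin{lemma}\label{lem:glue}
Let $\alpha,\beta,\delta$ be compact oriented $1$-manifolds mapped to $S$, with the same $2m$ boundary points. If no closed component of $\beta$ is contractible, then
\[\chi(\bar\alpha\cup\beta)+\chi(\bar\beta\cup\delta)-m\leq\chi(\bar\alpha\cup\delta).\]
\end{lemma}

\begin{proof}
Glue two optimal spanning surfaces along $\beta$, which consists of $m$ arcs and some circles. The result has boundary $\bar\alpha\cup\delta$, and its Euler characteristic is the left-hand side. A closed component of it contains a circle of $\beta$, so it is not a sphere. Removing such components does not decrease the Euler characteristic.
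\end{proof}

\subsection{Inversion}
Let $\cA$ be the ring of functions of $(N,k)$ that have an asymptotic expansion $\sum_{j\geq j_0}f_j(t)d^{-j}$, with $j_0\in\Z$ and each $f_j$ real-analytic on $[0,1]$. The coefficients are unique, because $d$ can tend to infinity with $t$ equal to any rational number in $(0,1)$. For the same reason, an element of $\cA$ that is $O(d^\chi)$ has $f_j=0$ for $j<-\chi$. A function that can be approximated to every order by elements of $\cA$ belongs to $\cA$. An element of $\cA$ that converges to a non-zero constant is invertible in $\cA$. Finally, $x\in\cA$, because
\[x=\exp\Big(-\frac{i}{\pi t}\arcsin^2\frac{\sin\pi t}d\Big).\]

\begin{lemma}\label{lem:inverse}
Let $\cT$ be a finite set of tangles in a ball or a solid torus, with the same $2m$ endpoints and no trivial closed component. Let $G$ be a matrix indexed by $\cT$, with entries in $\cA$. Suppose that $G(\alpha,\beta)=O(d^{\chi(\bar\alpha\cup\beta)})$ and that $d^{-m}G$ converges to an invertible matrix. Then $G^{-1}$ has entries in $\cA$, and
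\[G^{-1}(\alpha,\beta)=O\big(d^{\chi(\bar\alpha\cup\beta)-2m}\big).\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:glue}, the matrices with entries $O(d^{\chi(\bar\alpha\cup\beta)-m})$ form an algebra. It contains $d^{-m}G$. It also contains the identity, since $\bar\alpha\cup\alpha$ bounds $m$ discs and some annuli. By the Cayley--Hamilton theorem, the inverse of $d^{-m}G$ is a polynomial in $d^{-m}G$ whose coefficients are bounded elements of $\cA$.
\end{proof}

\section{Step 2 --- Manifolds with free fundamental group}

\subsection{Cutting along spheres}
Let $Y_r$ be the connected sum of $r$ copies of $S^1\times S^2$.

\begin{proposition}\label{prop:free}
For every link $L\subset Y_r$, the expectation $\ev L_{Y_r}$ belongs to $\cA$ and is $O(d^{\chi(L)})$.
\end{proposition}

\begin{proof}
For $r=0$ this follows from \eqref{eq:S3}. For $r\geq1$, choose a non-separating sphere transverse to $L$. If its algebraic intersection number with $L$ is not zero, the expectation vanishes for large $N$, by (B). Otherwise $L$ meets the sphere $m$ times in each direction. The $m!$ permutation braids then give a set $\cT$ of tangles in a ball that span the space of the sphere.

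Their Gram matrix is $G(\alpha,\beta)=\ev{\bar\alpha\cup\beta}_{S^3}$. Its diagonal entries equal $d^m$, and for $\alpha\neq\beta$ the link $\bar\alpha\cup\beta$ has fewer than $m$ components. Hence $d^{-m}G$ converges to the identity, and Lemma \ref{lem:inverse} applies.

Cut $Y_r$ along the sphere, and close the two sides with balls containing $\alpha$ and $\bar\beta$. This produces a link $L_{\alpha\beta}\subset Y_{r-1}$, and by (C),
\[\ev L_{Y_r}=\sum_{\alpha,\beta\in\cT}G^{-1}(\alpha,\beta)\,\ev{L_{\alpha\beta}}_{Y_{r-1}}.\]
By induction, each term belongs to $\cA$ and has exponent at most $\chi(L_{\alpha\beta})+\chi(\bar\alpha\cup\beta)-2m$. This is at most $\chi(L)$, by Lemma \ref{lem:glue} applied to a gluing along the $2m$ arcs in the two balls.
\end{proof}

\subsection{Admissible homotopies}
A regular homotopy of a framed link will be called \emph{admissible} if it fixes the non-trivial components, and if on each trivial component it lifts to an isotopy. The lift is taken to the universal cover in the case of $Y_r$, and to $\Hy\times S^1$ in the case of $\Sigma\times S^1$. Different components are allowed to cross.

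\begin{lemma}\label{lem:homotopy}
Suppose that $\ev L_M=O(d^{c(L)})$ for every link $L$ in $M$. If two links $L$ and $L'$ are related by an admissible homotopy, then
\[\ev L_M=\ev{L'}_M+O\big(d^{c(L)-2}\big).\]
\end{lemma}

\begin{proof}
After a small perturbation, the homotopy consists of isotopies and finitely many crossing changes. If a crossing involves two components, one of them is trivial, and the smoothing decreases $c$ by one. At a self-crossing of a trivial component, the two branches are disjoint in the lift. Both loops of the smoothing are therefore non-trivial, and again $c$ decreases by one. In both cases the right-hand side of \eqref{eq:skein} is $O(d^{c(L)-2})$. Since $x=1+O(d^{-2})$, the result follows.
\end{proof}

By Proposition \ref{prop:free}, this lemma applies in $Y_r$. Suppose that $L\subset Y_r$ consists of a link $L^\circ$ without trivial components, and of $n$ trivial components that an admissible homotopy takes to knots $K_1',\dots,K_n'$ in small disjoint balls. Then
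\begin{equation}\label{eq:split}
\ev L_{Y_r}=\ev{L^\circ}_{Y_r}\prod_{i=1}^n\ev{K_i'}_{S^3}+O(d^{\,n-2}).
\end{equation}

\section{Step 3 --- Growth of quantum dimensions}

For $i\in\Z/N$, let $|i|$ be the distance from $i$ to $0$. We define
\[\Lambda_R=\Big\{\lambda:\sum_i|i|\,m_i\leq R\Big\}.\]
By (A), this is the set of summands of the words of length at most $R$ in $X$ and $\bar X$. For $N,k>2R$, it is indexed by the pairs of partitions of total size at most $R$. Its $N$ rotations $J^j\Lambda_R$ are then pairwise disjoint, because $m_0>k/2$ on $\Lambda_R$. We denote the union of these rotations by $\Lambda_R^*$.

\begin{proposition}\label{prop:zeta}
We have $\frac1N\sum_\lambda d_\lambda^{-2}\to1$. Moreover, for every $A$ there exists $R$ such that
\[\frac1N\sum_{\lambda\notin\Lambda_R^*}d_\lambda^{-2}=O(d^{-A}).\]
\end{proposition}

Unlike in the classical case, some factors of \eqref{eq:dim} can be smaller than $1$. We deal with this by concavity. Set $\epsilon=1/200$ and
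\[v_i=\sum_{1\leq r\leq N/4}\min\Big(1,\frac{|i|}r\Big),\qquad e(\lambda)=\sum_{i\in\Z/N}v_i\log(1+m_i).\]
The number $v_i$ is a non-decreasing concave function of $|i|$ that vanishes at $0$. Hence $v_{i+j}\leq v_i+v_j$.

\begin{lemma}\label{lem:dim}
If $20\leq N\leq k$, every label has a rotation $\lambda$ such that $\log d_\lambda\geq\frac\epsilon4\,e(\lambda)$.
\end{lemma}

\begin{proof}
The logarithm of \eqref{eq:dim} defines a concave function $F$ on the real simplex $\{m_i\geq0,\ \sum m_i=k\}$. It is invariant under rotation. Indeed, $e^F$ is proportional to the product of the mutual distances of $N$ points on a circle of length $\kappa$, with consecutive gaps $1+m_i$.

Let $m$ be a label, let $o_j$ be the vertex of the simplex at which the $j$-th coordinate is $k$, and set $m^{(j)}=(1-\epsilon)o_j+\epsilon m$. We first show that
\begin{equation}\label{eq:vertex}
F(m^{(0)})\geq\frac\epsilon2\sum_iv_i\log(1+m_i).
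\end{equation}
Say that a pair $1\leq i_1<i_2\leq N$ has length $r=i_2-i_1$ and covers the indices $i_1\leq i<i_2$. If $y$ is the sum of $\epsilon m_i$ over these indices, then $y\leq\epsilon\kappa$, and the pair contributes
\[h=\int_r^{r+y}\frac\pi\kappa\cot\frac{\pi u}\kappa\,du\]
to $F(m^{(0)})$. For $r\leq N/2$, the index $i$ is covered by $\min(r,|i|)$ pairs of length $r$. For such a pair, $\pi u/\kappa\leq\pi/3$, and since $\theta\cot\theta\geq\frac12$ on $(0,\pi/3]$, we get $h\geq\frac12\log(1+y/r)$. By concavity of the logarithm, this is at least $\frac\epsilon{2r}\sum\log(1+m_i)$, the sum being over the covered indices. The pairs with $r\leq N/4$ thus provide the right-hand side of \eqref{eq:vertex}.

It remains to see that the other pairs have a non-negative total contribution. If $N\leq\kappa/3$, then $h\geq0$ for every pair. Suppose that $N>\kappa/3$. For $r>N/2$, the cotangent is at least $-\tan\pi\epsilon\geq-4\epsilon$, so $h\geq-4\pi\epsilon y/\kappa$. The index $i$ is covered by at most $N|i|$ pairs, and $N\leq\kappa/2$. These pairs therefore contribute at least $-2\pi\epsilon^2\sum|i|m_i$. For $N/4<r\leq N/2$, we have $y\leq12\epsilon r\leq r$, so $h\geq y/(2N)$. There are at least $N/5$ such lengths, and for each of them $\min(r,|i|)\geq|i|/2$. These pairs contribute at least $\frac\epsilon{20}\sum|i|m_i$. Since $2\pi\epsilon\leq\frac1{20}$, this proves \eqref{eq:vertex}.

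Now $m=\sum_j\frac{m_j}k\,m^{(j)}$. Concavity and the rotations of \eqref{eq:vertex} give
\[F(m)\geq\frac\epsilon2\sum_iV_i\log(1+m_i),\qquad V_i=\sum_j\frac{m_j}k\,v_{i-j}.\]
Let $i_0$ minimise $V_i$. Then $v_{i-i_0}\leq V_i+V_{i_0}\leq2V_i$, and the rotation that takes $i_0$ to $0$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeta}]
Suppose first that $N\leq k$, and set $b=\epsilon/4$. For each fixed $j\geq1$ and large $N$,
\begin{equation}\label{eq:vi}
v_i\geq j\sum_{j\leq r\leq N/4}\frac1r\geq\frac j2\log N\qquad\text{whenever }|i|\geq j.
\end{equation}
Using this with $j=1$ and with one large value of $j$, we find that $\sum_{i\neq0}2^{-bv_i}\to0$. Consequently
\[\sum_\lambda e^{-be(\lambda)}\leq\prod_{i\neq0}\,\sum_{l\geq1}l^{-bv_i}=1+o(1).\]
By Lemma \ref{lem:dim}, $\sum d_\lambda^{-2}\leq N(1+o(1))$. The labels $J^j$ give the matching lower bound.

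If $be(\lambda)\leq A\log N$, then \eqref{eq:vi} bounds every $m_i$ with $i\neq0$, and forces $m_i=0$ for large $|i|$, with bounds depending only on $A$. Thus $\lambda\in\Lambda_R$ for some $R=R(A)$. For a label outside $\Lambda_R^*$, the rotation $\lambda$ given by Lemma \ref{lem:dim} therefore satisfies $d_\lambda^{-2}\leq N^{-A}e^{-be(\lambda)}$. Summing, and using $N\geq d$, proves the second assertion.

For $k<N$ we use level--rank duality. An $N$-element subset $I$ of the $\kappa$-th roots of unity determines a label up to rotation, through its gaps $1+m_i$. For a rotation-invariant function of labels, $\frac1N\sum_\lambda=\frac1\kappa\sum_I$. The dimension is $D(I)/D(I_0)$, where $D$ is the product of the mutual distances and $I_0$ consists of consecutive roots. The product of the distances from one root to all the others is $\kappa$, so $D(I)/D(I^c)=\kappa^{(N-k)/2}$. Taking complements thus exchanges $N$ and $k$ and preserves dimensions. Finally, $\Lambda_R^*$ corresponds to the sets obtained from a set of consecutive roots by at most $R$ exchanges of an occupied site with an adjacent empty site. This condition is also preserved by taking complements.
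\end{proof}

We shall use the consequence
\begin{equation}\label{eq:zeta}
\zeta:=\frac1N\sum_\lambda d_\lambda^{\,2-2g}\longrightarrow1.
\end{equation}

\section{Step 4 --- Cutting along a torus}

\subsection{Two vectors}
Choose a simple closed curve $\gamma$ that separates $\Sigma$ into surfaces $\Sigma_1$ and $\Sigma_2$, of genera $g_1,g_2\geq1$. We arrange that the link $L$ meets the torus $T=\gamma\times S^1$ transversally, in points of a single horizontal circle. There are $m$ points of each sign. Let $L_i$ be the part of $L$ in $M_i=\Sigma_i\times S^1$.

Let $U=\gamma\times D^2$ be the solid torus in which the fibres of $T$ bound discs. Gluing $U$ to $M_i$ gives
\[\hM_i=\partial(\Sigma_i\times D^2)\simeq Y_{2g_i},\]
and the projection $\hM_i\to\Sigma_i$ induces an isomorphism of fundamental groups.

Let $\cV$ be the Hilbert space of the marked torus, with inner product $(\cdot|\cdot)$. A coloured graph $\alpha$ in $U$ ending at the marked points defines a vector $z(\alpha)$. The pair $(M_1,L_1)$ and the mirror image of $(M_2,L_2)$ define vectors $\xi_1$ and $\xi_2$. We scale them by constants that do not depend on the graphs, so that
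\begin{gather*}
(z(\alpha)|z(\beta))=\ev{\bar\alpha\cup\beta}_{S^1\times S^2},\\
(z(\beta)|\xi_1)=\ev{\bar\beta\cup L_1}_{\hM_1},\qquad(\xi_2|z(\alpha))=\ev{L_2\cup\alpha}_{\hM_2}.
\end{gather*}
Then $Z(\Sigma\times S^1,L)$ is equal to $(\xi_2|\xi_1)$, up to a factor that does not depend on $L$.

Fix a meridian disc of $U$ that avoids the marked points. The label through this disc gives the orthogonal decomposition of $\cV$ into the spaces $\cV_\lambda=\Hom(\lambda,\lambda\otimes W)$, where $W$ is the word of the marked points. An orthonormal basis of $\cV_\lambda$ is given by the core of $U$ coloured by $\lambda$, carrying one coupon $\lambda\to\lambda\otimes W$ which is an isometry. Let $\Pi_\lambda$ be the projection on $\cV_\lambda$, and let $\cV_{\leq R}$ be the sum of the $\cV_\lambda$ over $\lambda\in\Lambda_R$. A tangle that meets the disc at most $R$ times defines a vector of $\cV_{\leq R}$. When $m=0$, we write $[\lambda]$ for the coloured core.

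\subsection{The contribution of a label}
The following estimate plays the role that L\'evy's formula plays in \cite{Dah}.

\begin{lemma}\label{lem:label}
There is a constant $C$, depending only on $L_1$ and $L_2$, such that $\|\Pi_\lambda\xi_i\|\leq d^Cd_\lambda^{\,1-2g_i}$ for all $\lambda$. If $L_i$ is empty, then $\xi_i=\sum_\lambda d_\lambda^{\,1-2g_i}[\lambda]$.
\end{lemma}

\begin{proof}
For a word $W'$ of length $l$, comparing dimensions gives $\dim\Hom(\lambda,\lambda\otimes W')\leq d^l$. It is thus enough to bound the inner product of $\xi_i$ with one basis vector of $\cV_\lambda$. This is the expectation of a coloured graph in $\hM_i$.

Choose $2g_i$ arcs that cut $\Sigma_i$ into a disc $\Delta$. Above each arc lies a sphere of $\hM_i$, which meets the core of $U$ twice and the strands coloured by $X$ a fixed number of times. The space of this sphere has the form $\Hom(\lambda,\lambda\otimes W')$, with the inner product given by the quantum trace. A unit vector $f$ of this space satisfies $f^*f=d_\lambda^{-1}\mathrm{id}_\lambda$, so it has operator norm $d_\lambda^{-1/2}$.

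Cut along all these spheres and insert orthonormal bases. We obtain a sum of at most $d^{O(1)}$ evaluations of graphs in $\partial(\Delta\times D^2)=S^3$. In each graph, the part coloured by $\lambda$ is the unknot $\partial\Delta\times\{0\}$. It carries the original coupon and $4g_i$ coupons of norm $d_\lambda^{-1/2}$. Present this unknot as the closure of one monotone strand. The evaluation is then the quantum trace of an endomorphism of $\lambda$. This endomorphism is composed of the coupons, of braidings and twists, which are unitary, and of a fixed number of cups and caps coloured by $X$, which have norm $\sqrt d$. The evaluation is therefore at most $d^{O(1)}d_\lambda\cdot d_\lambda^{-2g_i}$ in modulus.

If $L_i$ is empty, there is a single term. The unknot has zero framing and each of the $4g_i$ coupons is $d_\lambda^{-1/2}\mathrm{id}_\lambda$, which gives the exact value.
\end{proof}

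It follows that
\begin{equation}\label{eq:pairing}
\ev L=\frac1{N\zeta}\sum_\lambda b(\lambda),\qquad b(\lambda)=(\xi_2|\Pi_\lambda\xi_1).
\end{equation}

\begin{lemma}\label{lem:current}
We have $b(J\lambda)=\omega^{\pm\deg L}\,b(\lambda)$, where the sign is fixed by orientation conventions.
\end{lemma}

\begin{proof}
Choose $s\in S^1$ such that $\Sigma\times\{s\}$ is transverse to $L$ and contains no marked point. The curve $\gamma\times\{s\}$ coloured by $J$ defines a unitary operator on $\cV$, which maps $\cV_\lambda$ onto $\cV_{J\lambda}$. Since $J\otimes\bar J=\mathbf1$ and $d_J=1$, antiparallel strands coloured by $J$ may be reconnected along any band disjoint from $L$. In this way, the boundary of $\Sigma_i\times\{s\}$ can be replaced by small circles around the points where $L$ meets this surface. Each circle gives a factor $\omega^{\pm1}$, according to the sign of the point. Hence $\xi_1$ and $\xi_2$ are eigenvectors of our operator, and the ratio of their eigenvalues is $\omega^{\pm\deg L}$.
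\end{proof}

By \eqref{eq:pairing}, $\ev L=0$ unless $N$ divides $\deg L$. This is the first assertion of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:truncate}
Suppose that $\deg L=0$. For every $A$, the following holds for all large enough $R$ and every fixed $R''\geq R$. If $\Pi_E$ is the orthogonal projection on a subspace $E$ with $\cV_{\leq R}\subset E\subset\cV_{\leq R''}$, then
\[\zeta\,\ev L=(\xi_2|\Pi_E\xi_1)+O(d^{-A}).\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:label}, $\|\Pi_\lambda\xi_i\|^2\leq d^{2C}d_\lambda^{-2}$. Choose $R$ by Proposition \ref{prop:zeta}, with the exponent $A+2C$. The labels outside $\Lambda_R^*$ contribute $O(d^{-A})$ to \eqref{eq:pairing}, and the $N$ rotations of $\Lambda_R$ contribute equally. This settles the case $E=\cV_{\leq R}$.

For a general $E$, the Cauchy--Schwarz inequality bounds the additional term by $d^{2C}\sum d_\lambda^{-2}$, the sum being over $\Lambda_{R''}\setminus\Lambda_R$. The $N$ rotations of this set are disjoint and lie outside $\Lambda_R^*$. The additional term is thus also $O(d^{-A})$.
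\end{proof}

\section{Step 5 --- Replacing labels by tangles}

We now choose a space $E$ spanned by tangles. Write $U$ as $\mathsf A\times[0,1]$, where $\mathsf A$ is an annulus having $\gamma$ as one boundary circle, and where the marked points lie on $\gamma\times\{\frac12\}$.

\subsection{Closed curves}
For $l\geq1$, let $p_l$ be the closure in $U$ of the braid $\sigma_1\cdots\sigma_{l-1}$, and let $p_{-l}$ be the same knot with the opposite orientation. For a finite multiset $\nu$ of non-zero integers, let $p_\nu$ be the union of the corresponding knots, placed in concentric annuli. Let $|\nu|$ be the sum of the absolute values of the elements of $\nu$.

A link in a solid torus that meets a meridian disc at most $R$ times can be replaced, inside any graph, by a linear combination of the coloured cores $[\lambda]$ with $\lambda\in\Lambda_R$.

\begin{lemma}\label{lem:power}
The matrix that expresses $(p_\nu)_{|\nu|\leq R}$ in terms of $([\lambda])_{\lambda\in\Lambda_R}$ converges to an invertible matrix.
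\end{lemma}

\begin{proof}
The coefficients of $p_l$ are, up to the factor $x^{l-1}$, values of the irreducible characters of the Hecke algebra. As $q$ and $x$ tend to $1$, they tend to the values of the characters of the symmetric group on an $l$-cycle. Thus $p_l$ tends to the $l$-th power sum. For $N,k>2R$, products of total degree at most $R$ are given by the classical rules for mixed tensors, which do not depend on $N$ or $k$. For these rules, the label of a pair of partitions $(\lambda^+,\lambda^-)$ is the product $s_{\lambda^+}\bar s_{\lambda^-}$ of Schur functions plus terms of lower degree \cite{Koi}. The lemma follows, since power sum monomials and Schur functions are two homogeneous bases of the ring of symmetric functions.
\end{proof}

\subsection{Arcs}
A \emph{pattern} is a matching of the incoming marked points with the outgoing ones, together with a homotopy class of arcs in $\mathsf A$ for each matched pair. Order the incoming points. A diagram of arcs is \emph{descending} if, when the arcs are traversed in this order, each crossing is first met on its upper strand.

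Two descending diagrams with the same pattern define isotopic tangles, up to framing. Indeed, after sliding the endpoints vertically, we can place the arcs in disjoint horizontal slabs, each with a monotone height function. Any homotopy of their projections is then an isotopy.

For each pattern $s$, we fix a descending tangle with the blackboard framing, also denoted by $s$. We choose it so that the projection of each arc has an embedded lift to the universal cover of $\mathsf A$. We write $sp_\nu$ for the tangle $s$ placed above $p_\nu$.

\begin{proposition}\label{prop:tangles}
Given $R$, let $\cS$ be a large enough finite set of patterns, and let $R'$ be large enough. Set $\cT=\{sp_\nu:s\in\cS,\ |\nu|\leq R'\}$. Then the span $E$ of the vectors $z(\alpha)$, $\alpha\in\cT$, satisfies $\cV_{\leq R}\subset E\subset\cV_{\leq R''}$ for some fixed $R''$. The Gram matrix $G$ of these vectors satisfies the hypotheses of Lemma \ref{lem:inverse}, and
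\begin{equation}\label{eq:gram}
d^{-m}G(sp_\nu,s'p_{\nu'})=\delta_{ss'}\,G_0(\nu,\nu')+O(d^{-1}),\qquad G_0(\nu,\nu')=\ev{\bar p_\nu\cup p_{\nu'}}_{S^1\times S^2}.
\end{equation}
\end{proposition}

\begin{proof}
Each $\lambda\in\Lambda_R$ is a summand of a word $W'$ of length at most $R$. A vector of $\cV_\lambda$ is thus represented by parallel strands of type $W'$ with a coupon in $\Hom(W',W'\otimes W)$. By (B), this space of morphisms is spanned by finitely many tangles that do not depend on $(N,k)$.

We apply \eqref{eq:skein} to the resulting tangles in $U$, by induction on the number of crossings, until the arcs are descending and lie above the closed components. This produces finitely many tangles, each consisting of a pattern above a link. By Lemma \ref{lem:power}, each of these links can be replaced by a combination of the $p_\nu$ with $|\nu|$ bounded. This gives the first inclusion. The second holds because $\cT$ is finite.

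Proposition \ref{prop:free} shows that the entries of $G$ belong to $\cA$ and satisfy the required bound. If $s\neq s'$, then $\bar s\cup s'$ has fewer than $m$ trivial components, which gives \eqref{eq:gram} in this case. If $s=s'$, each of the $m$ trivial components is the double of an arc with a monotone height function. Such an arc is parallel to the boundary of $U$, so its double is an unknot with zero framing. Then \eqref{eq:gram} follows from \eqref{eq:split}. Finally, the vectors $[\lambda]$ are orthonormal, so $G_0$ converges to a positive definite matrix by Lemma \ref{lem:power}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}
By Propositions \ref{prop:truncate} and \ref{prop:tangles}, for every $A$ we can choose $\cT$ such that
\begin{equation}\label{eq:key}
\zeta\,\ev L=\sum_{\alpha,\beta\in\cT}\ev{L_2\cup\alpha}_{\hM_2}\;G^{-1}(\alpha,\beta)\;\ev{\bar\beta\cup L_1}_{\hM_1}+O(d^{-A}).
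\end{equation}
By Proposition \ref{prop:free} and Lemma \ref{lem:inverse}, each term belongs to $\cA$ and has exponent at most
\[\chi(L_2\cup\alpha)+\chi(\bar\alpha\cup\beta)+\chi(\bar\beta\cup L_1)-2m.\]
The three Euler characteristics are computed in $\Sigma_2$, $\gamma$ and $\Sigma_1$, and can only increase when computed in $\Sigma$. The closed components of $\alpha$ and $\beta$ project to non-zero powers of $\gamma$, which are not contractible in $\Sigma$. Two applications of Lemma \ref{lem:glue} show that the exponent is at most $\chi(L)$.

Since $A$ is arbitrary, $\zeta\ev L$ belongs to $\cA$ and is $O(d^{\chi(L)})$. The case of the empty link shows that $\zeta\in\cA$, and $\zeta$ is invertible in $\cA$ by \eqref{eq:zeta}. This proves (i). \qed

\section{Step 6 --- Identification of the master field}\label{sec:limit}

We prove Theorem \ref{thm:main} (ii). If some component of $L$ is not trivial, then $\chi(L)\leq n-1$, hence $\chi(L)\leq n-2$ by parity. In this case \eqref{eq:main} follows from (i).

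Suppose that all components are trivial. Choose small disjoint discs $D_1,\dots,D_n$ in $\Sigma_1$. Contracting $\Hy$ radially towards a lift of $D_i$ gives an isotopy of $\widetilde K_i$. The projections of these isotopies form an admissible homotopy from $L$ to a link $L'$, whose $i$-th component is a copy of $\widetilde K_i$ in $D_i\times S^1$. By what has already been proved, Lemma \ref{lem:homotopy} applies in $\Sigma\times S^1$, so
\[\ev L=\ev{L'}+O(d^{\,n-2}).\]

The link $L'$ has degree $0$ and lies in $M_1$. By Proposition \ref{prop:truncate} and Lemma \ref{lem:label}, for $R$ large enough,
\[\zeta\,\ev{L'}=\sum_{\lambda\in\Lambda_R}d_\lambda^{\,1-2g_2}\,\ev{\overline{[\lambda]}\cup L'}_{\hM_1}+O(d^{-2}),\qquad\zeta=\sum_{\lambda\in\Lambda_R}d_\lambda^{\,2-2g}+O(d^{-2}).\]
Each solid torus $D_i\times S^1$ lies in a ball of $\hM_1$, namely the part of $\hM_1$ above a half-disc of $\Sigma_1$ that contains $D_i$ and meets $\gamma$ in an arc. It is embedded there exactly as in the definition of $P_{\widetilde K_i}$. Formula \eqref{eq:split} therefore gives
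\[\ev{\bar p_\nu\cup L'}_{\hM_1}=\ev{\bar p_\nu}_{\hM_1}\prod_i\ev{\widetilde K_i}_{S^3}+O(d^{\,n-2}).\]
By Lemma \ref{lem:power}, each $[\lambda]$ with $\lambda\in\Lambda_R$ is a combination of the $p_\nu$ with bounded coefficients. The same estimate thus holds with $[\lambda]$ in place of $p_\nu$, and the first factor on the right is then $d_\lambda^{\,1-2g_1}$. Summing over $\lambda$, we obtain
\[\ev{L'}=\prod_i\ev{\widetilde K_i}_{S^3}+O(d^{\,n-2}).\]
By \eqref{eq:S3}, $\ev{\widetilde K_i}_{S^3}=d\,\big(\Phi_t(K_i)+O(d^{-2})\big)$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Step 7 --- Gaussian fluctuations}

We prove Theorem \ref{thm:clt} for a non-constant monomial $Q$. The adjoint $W_i^*$ is the operator of a knot that projects to $\eta_i^{-1}$. Hence $\mathrm{tr}\,Q=\ev L$, where $L\subset\Sigma\times[0,1]$ is obtained by stacking such knots. By Wick's formula, we have to show that $\ev L$ converges to the number of \emph{pairings} of $L$, that is, of partitions of its components into pairs that follow the same geodesic in opposite directions.

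\subsection{The leading terms}
We take for $\gamma$ a separating simple closed geodesic that crosses every $\eta_i$. Such a curve is obtained by applying a high power of a pseudo-Anosov mapping class to any essential separating curve. We move the components of $L$ slightly, so that their projections are in general position and those following the same geodesic are parallel copies of it, with disjoint lifts along each axis in $\Hy$.

Each tangle $L_i$ now consists of $m$ arcs. None of them is homotopic into $\gamma$ with fixed endpoints, because two geodesics of $\Hy$ meet at most once. A trivial component of $L_2\cup\alpha$ or $\bar\beta\cup L_1$ therefore contains at least two arcs of $L$, and each of these links has at most $m/2$ trivial components. Moreover, $G^{-1}(\alpha,\beta)=O(d^{-m})$, and it is $O(d^{-m-1})$ if $\alpha$ and $\beta$ have different patterns.

A term of \eqref{eq:key} thus tends to $0$ unless $\alpha$ and $\beta$ have the same pattern $s$, and $s$ closes each of $L_1$ and $L_2$ into $m/2$ trivial loops containing two arcs of $L$ each. We call such a pattern \emph{good}.

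\begin{lemma}
Good patterns are in bijection with pairings. The pattern of a pairing consists of the short arcs of $\gamma$ that join the two parallel curves of each pair.
\end{lemma}

\begin{proof}
A pairing clearly gives a good pattern in this way. Conversely, let $s$ be good. Let $\iota$ be the involution of the marked points defined by $s$, and let $\sigma$ send each marked point to the next one along $L$. Since each loop contains exactly two arcs of $L$, we have $\iota\sigma=\sigma^{-1}\iota$. Thus $\iota$ maps the points of a component $K$ bijectively to those of a component $K'$, reversing their cyclic order. If $K=K'$, then $\iota$ is a reflection without fixed point, so it exchanges two consecutive points. This would produce a loop with only one arc of $L$. Hence $K\neq K'$.

The discs bounded by the trivial loops fit together along the arcs of $s$, and form a free homotopy in $\Sigma$ from $K$ to the reverse of $K'$. Lift this homotopy to $\Hy$. Its two boundary curves are invariant under the same deck transformation, so they follow the same axis. Each arc of $s$ lifts to an arc that joins these two curves within a lift of $\gamma$. This lift of $\gamma$ crosses the axis once, so the arc is homotopic to the short one. Since the geodesic is primitive, $K'$ has only one lift along the axis. The pattern is therefore determined by the pairs $\{K,K'\}$.
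\end{proof}

\subsection{Completion of the proof}
We may assume that $\cS$ contains all good patterns. Let $s$ be one of them. Each of the $m/2$ loops that it forms with $L_i$ lies in $(\Sigma_i\cup\mathsf A)\times[0,1]\subset\hM_i$ and has the blackboard framing. Its projection lifts to an embedded curve in the universal cover of $\Sigma_i\cup\mathsf A$, made of two disjoint parallel arcs and of two arcs in different lifts of $\mathsf A$. Contracting this curve gives an admissible homotopy to an unknot with zero framing. By \eqref{eq:split},
\[\ev{L_2\cup sp_\nu}_{\hM_2}=d^{m/2}\big(\ev{p_\nu}_{\hM_2}+o(1)\big),\]
and similarly in $\hM_1$. By \eqref{eq:gram}, the total contribution of $s$ to \eqref{eq:key} is
\[\sum_{\nu,\nu'}\ev{p_\nu}_{\hM_2}\,G_0^{-1}(\nu,\nu')\,\ev{\bar p_{\nu'}}_{\hM_1}+o(1).\]
By Lemma \ref{lem:power}, this sum is the inner product of the projections on $\cV_{\leq R'}$ of the two vectors attached to the empty link. It equals $\sum_{\lambda\in\Lambda_{R'}}d_\lambda^{\,2-2g}$, which lies between $1$ and $\zeta$ and so tends to $1$. Each pairing therefore contributes $1$ to the limit, and Theorem \ref{thm:clt} is proved. \qed

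\section{Afterthoughts}

\subsection{Circle bundles}
Let $M$ be the oriented circle bundle over $\Sigma$ with Euler number $e$. Its pull-back to $\Hy$ is $\Hy\times S^1$, so the definitions of $\chi$, $\widetilde K$ and $\Phi_t$ still make sense. Let $\theta_\lambda$ be the twist of the label $\lambda$. For $u\in\Z$, consider the Gauss sum
\[\Gamma(u)=\sum_{j\in\Z/N}\theta_{J^j}^{\,e}\,\omega^{ju}.\]
The function $j\mapsto\theta_{J^j}^{\,e}$ is a quadratic form on $\Z/N$. On the radical $H$ of its bicharacter, it is a character of order at most $2$. The usual computation gives
\[|\Gamma(u)|^2=N\sum_{j\in H}\theta_{J^j}^{\,e}\,\omega^{ju}\in\{0,N|H|\}.\]
In particular, $\Gamma(0)\neq0$ when $N$ is odd.

\begin{proposition}
Let $\min(N,k)\to\infty$ along pairs $(N,k)$ with $\Gamma(0)\neq0$. Then $Z(M)\neq0$ eventually, and $\ev L_M=O(d^{\chi(L)})$ for every link $L$. Formula \eqref{eq:main} holds for $\ev L_M$ if some component is not trivial, and also if all components are trivial and the degrees of their lifts add up to $0$.
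\end{proposition}

\begin{proof}
With a suitable sign convention, $M$ is obtained by gluing $M_1$ to $M_2$ with the $e$-th power of the Dehn twist along the boundary of our meridian disc. Up to a global phase, this map acts on $\cV_\lambda$ by $\theta_\lambda^{\,e}$. Hence $Z(M,L)$ is proportional to $\sum_\lambda\theta_\lambda^{\,e}\,b(\lambda)$.

As in Lemma \ref{lem:current}, $b(J\lambda)=\omega^ub(\lambda)$ for a fixed integer $u$. Let $\omega^{n(\lambda)}$ be the double braiding of $J$ with $\lambda$, so that $\theta_{J^j\lambda}=\theta_{J^j}\theta_\lambda\,\omega^{jn(\lambda)}$. Averaging over rotations gives
\[\sum_\lambda\theta_\lambda^{\,e}\,b(\lambda)=\frac{\Gamma(0)}N\sum_\lambda w(\lambda)\,b(\lambda),\qquad w(\lambda)=\theta_\lambda^{\,e}\,\frac{\Gamma(e\,n(\lambda)+u)}{\Gamma(0)}.\]
The new summand is invariant under rotation, and $|w|\leq1$. For the empty link, $u=0$ and $w(\mathbf1)=1$, so $\frac1N\sum wb\to1$ by \eqref{eq:zeta}. In particular $Z(M)\neq0$.

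Let $\Theta=\sum w(\lambda)\Pi_\lambda$. The proof of Proposition \ref{prop:truncate} shows that $\frac1N\sum wb=(\xi_2|\Theta\Pi_E\xi_1)+O(d^{-A})$. On the labels that occur in $z(\alpha)$, the number $n(\lambda)$ is congruent modulo $N$ to the algebraic intersection number of $\alpha$ with the meridian disc. Thus $\Theta z(\alpha)$ is a bounded multiple of $z(\alpha')$, where $\alpha'$ is obtained by twisting $\alpha$ along the disc. The tangles $\alpha$ and $\alpha'$ have the same projection to $\gamma$, so the estimate of the terms of \eqref{eq:key} is unchanged. This gives $\ev L_M=O(d^{\chi(L)})$, and \eqref{eq:main} when some component is not trivial.

If all components are trivial, an admissible homotopy takes $L$ to a link $L'\subset M_1$, as in Section \ref{sec:limit}. The hypothesis on degrees means that $u=0$ for $L'$. The computation of that section then applies, with the same weights $w(\lambda)$ inserted in the sums for $L'$ and for the empty link.
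\end{proof}

\subsection{Cases not treated}
The proof needs a handle on each side of $\gamma$, which supplies the factor $d_\lambda^{-1}$ in Lemma \ref{lem:label}. It therefore says nothing about surfaces of genus $0$ or $1$. We have also not treated singular fibres, or fibres coloured by labels that grow with $N$. The latter are the analogue at level $k$ of the boundary conditions of \cite{Lev26}.

\end{document}
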